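\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\obs}{\mathbf{obs}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rank}{\operatorname{rank}}

\title{Minor-Obstructions for Matroids of Bounded Branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A matroid is a \emph{minor-obstruction} for branch-width $k$ if it is minor-minimal among the matroids of branch-width greater than $k$. Geelen, Gerards, Robertson, and Whittle proved that such a matroid has at most $(6^k-1)/5$ elements. We show that exponential growth is unavoidable and that it comes only from non-representable matroids. We characterize the obstructions of rank $k$, show that there are $2^{2^{\Theta(k^2)}}$ of them, and show that, for large $k$, some have at least $1.27^k$ elements. In contrast, an obstruction that is representable over some field has $O(k^6)$ elements. The same polynomial bound holds for the vertex-minor and pivot-minor obstructions of the graphs of rank-width at most $k$, where the known bound was also exponential.
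\end{abstract}

\section{Introduction}

A matroid has \emph{branch-width} at most $k$ if its ground set can be split recursively into single elements along separations of order at most $k$. (The formal definitions are in Section~\ref{sec:prelim}.) These matroids form a minor-closed class $\B_k$. Its \emph{minor-obstruction set} $\obs(\B_k)$ consists of the minor-minimal matroids outside $\B_k$, taken up to isomorphism. The corresponding parameter for graphs under vertex-minors and pivot-minors is \emph{rank-width}.

Explicit lists of obstructions are known only for very small widths. The set $\obs(\B_2)$ consists of $U_{2,4}$ and $M(K_4)$. Hall, Oxley, Semple, and Whittle~\cite{HOSW} proved that $\obs(\B_3)$ is finite, and Hlin\v{e}n\'y~\cite{Hlineny} found its binary members. Recently, Oum~\cite{Oum26} determined the obstructions for rank-width at most two; for pivot-minors there are 609 of them, up to pivot equivalence.

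For general $k\geq 2$, Geelen, Gerards, Robertson, and Whittle~\cite{GGRW03} proved in 2003 that every member of $\obs(\B_k)$ has at most $(6^k-1)/5$ elements. Oum~\cite{Oum05} adapted their argument to show that the obstructions for rank-width at most $k$ have at most $(6^{k+1}-1)/5$ vertices. To our knowledge, neither bound has been improved for general $k$, and it has remained open whether either of them needs to be exponential. For the path-like variant of rank-width the obstructions are known to be doubly exponentially many~\cite{JKO}, so no polynomial bound on their size is possible.

One way to obtain lower bounds for an obstruction set is to describe exactly its intersection with a well-chosen class and then count that intersection~\cite{RST,LSSTTV}. Leivaditis, Singh, Stamoulis, Thilikos, Tsatsanis, and Velona~\cite{LSSTTV} did this for the $k$-apex sub-unicyclic graphs, using the class of cacti. They also borrowed obstructions from a second property, which agrees with the first on sufficiently connected graphs. Our enumeration follows their example. Our class consists of the matroids of rank $k$, and an analogous second property is that of being a union of three hyperplanes.

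\paragraph{Our results.}
We decide, for both bounds above, whether exponential growth is necessary.

For matroids it is. We show that the obstructions of rank $k$ are exactly the matroids of rank $k$ that are minimally not covered by three hyperplanes (Section~\ref{sec:structure}). We then turn random set families into such matroids (Section~\ref{sec:count}). For large $k$, this gives obstructions with at least $1.27^k$ elements, so that
\[
\max\{|E(M)| : M\in\obs(\B_k)\}=2^{\Theta(k)}.
\]
It also shows that the number of obstructions of rank $k$ is $2^{2^{\Theta(k^2)}}$.

For representable matroids and for rank-width it is not (Section~\ref{sec:linear}). A member of $\obs(\B_k)$ that is representable over some field has at most $6\binom{k+4}{6}+1$ elements. An obstruction for rank-width at most $k$ has at most $6\binom{k+5}{6}+1$ vertices. The proof starts with an exchange argument of the kind used for cacti in~\cite{LSSTTV}: a certificate for a one-element minor is modified inside a piece with small boundary until it becomes a certificate for the obstruction itself. We show that the elements where this exchange fails yield linearly independent polynomials of degree six. The splitting into three times two parts goes back to~\cite{GGRW03}. The use of linear algebra follows Lov\'asz~\cite{Lovasz} and the cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW}.

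We do not determine the best constants. The base of the exponential lies between $1.27$ and $6$. For representable matroids and for pivot-minors, the degree of the polynomial lies between $3$ and $6$ (Propositions~\ref{prop:rational} and~\ref{prop:binary}).

\section{Preliminaries}\label{sec:prelim}

\textbf{Sets and matrices.}
We write $[n]=\{1,\dots,n\}$, and we abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ by $X+e$ and $X-e$. Parts of a partition may be empty. The submatrix of $A$ with row set $X$ and column set $Y$ is $A[X,Y]$. The next lemma is a standard dimension argument.

\begin{lemma}\label{lem:forms}
Let $(w_e)_{e\in D}$ be a finite family of vectors in a space of dimension at most $d$, where $d\geq 1$, and let $t\geq1$. Suppose that, for every $e\in D$, the set $D-e$ is a union of $t$ sets $X$ such that $w_e$ is not in the span of $\{w_x:x\in X\}$. Then $|D|\leq\binom{d+t-1}{t}$.
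\end{lemma}

\begin{proof}
For each of the $t$ sets $X$ given for $e$, choose a linear form that vanishes on the vectors of $X$ but not on $w_e$. Their product $p_e$ satisfies $p_e(w_x)\neq0$ if and only if $x=e$. Hence the $p_e$ are linearly independent forms of degree $t$ in at most $d$ variables.
\end{proof}

\paragraph{Connectivity functions.}
A \emph{connectivity function} on a finite set $V$ is a function $f:2^V\to\mathbb{Z}$ such that $f(\emptyset)=0$, $f(X)=f(V\setminus X)$, and $f(X)+f(Y)\geq f(X\cap Y)+f(X\cup Y)$ for all $X,Y\subseteq V$. We call $f$ \emph{linear} if there is a $V\times V$ matrix $A$ over some field such that $f(X)=\rank A[X,V\setminus X]$ for all $X\subseteq V$.

A \emph{decomposition} of $V$ is a tree with leaf set $V$ whose other nodes have degree three. Each of its edges splits $V$ into two \emph{sides}. The \emph{width} of $f$ is the least $k$ for which there is a decomposition with $f(X)\leq k$ for every side $X$. If $|V|\leq1$, the width is $0$.

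\begin{lemma}\label{lem:sink}
Let $f$ be a connectivity function of width at most $k$ on a set $V$ with $|V|\geq2$. Let $\mathcal{F}\subseteq2^V$ contain all singletons and, whenever $f(X)\leq k$, one of $X$ and $V\setminus X$. Then $V$ has a partition into at most three sets $X\in\mathcal{F}$, each with $f(X)\leq k$.
\end{lemma}

\begin{proof}
In an optimal decomposition, direct every edge away from a side that belongs to $\mathcal{F}$. Some node has no outgoing edge. If it has degree three, the three sides around it form the partition. If it is a leaf $v$, take $\{v\}$ and $V-v$.
\end{proof}

\paragraph{Matroids.}
Our terminology follows~\cite{Oxley}. A matroid $M$ with ground set $E=E(M)$ and rank function $r$ has the connectivity function $\lambda_M(X)=r(X)+r(E\setminus X)-r(E)$, which is invariant under duality. As in~\cite{GGRW03}, the \emph{branch-width} of $M$ is the width of $\lambda_M$ plus one.

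If $M$ is representable, then $\lambda_M$ is linear. Indeed, take a representation $[\,I\mid N\,]$ whose rows are indexed by a basis $R$. Then $r(X)=|X\cap R|+\rank N[R\setminus X,X\setminus R]$. Hence $\lambda_M(X)=\rank A[X,E\setminus X]$ for $A=\left(\begin{smallmatrix}0&N\\N^{T}&0\end{smallmatrix}\right)$.

\paragraph{Graphs.}
Graphs are finite and simple. The \emph{cut-rank function} $\rho_G$ of a graph $G$ is the linear connectivity function given by its adjacency matrix over $\mathbb{F}_2$. The \emph{rank-width} of $G$ is the width of $\rho_G$.

The \emph{local complementation} $G*v$ complements the subgraph induced by the neighbors of $v$. The \emph{pivot} on an edge $uv$ is $G\wedge uv=G*u*v*u$. Both operations preserve $\rho_G$~\cite{Oum05}. A \emph{vertex-minor} (resp.\ \emph{pivot-minor}) is obtained by vertex deletions and local complementations (resp.\ pivots). We call $G$ a \emph{vertex-minor obstruction} (resp.\ \emph{pivot-minor obstruction}) for rank-width $k$ if its rank-width exceeds $k$, while all its vertex-minors (resp.\ pivot-minors) with fewer vertices have rank-width at most $k$. Every vertex-minor obstruction is a pivot-minor obstruction.

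\section{Structural characterization of obstructions of minimum rank}\label{sec:structure}

Throughout this section $k\geq2$. A set of elements of a matroid is \emph{$k$-covered} if it is a union of three sets of rank less than $k$. In a matroid of rank $k$, this means that the set lies in the union of three hyperplanes.

\subsection{Borrowing obstructions from hyperplane covers}

Our aim is the following description.

\begin{theorem}\label{thm:char}
Every matroid in $\obs(\B_k)$ has rank at least $k$. A matroid $M$ of rank $k$ belongs to $\obs(\B_k)$ if and only if $E(M)$ is not $k$-covered and $E(M)-e$ is $k$-covered for every $e\in E(M)$.
\end{theorem}

\begin{lemma}\label{lem:cover}
If $E(M)$ is $k$-covered, then $M\in\B_k$. The converse holds when $M$ has rank at most $k$.
\end{lemma}

\begin{proof}
We may assume that $|E(M)|\geq2$. Suppose that $E(M)$ is $k$-covered, and partition it into three sets of rank less than $k$. There is a decomposition in which every edge has a side contained in one of these sets. Since $\lambda_M(X)\leq r(X)$, the width of $\lambda_M$ is at most $k-1$.

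Conversely, let $M\in\B_k$ have rank at most $k$. If $\lambda_M(X)\leq k-1$, then $X$ and its complement cannot both have rank $k$. Singletons have rank less than $k$. So Lemma~\ref{lem:sink} applies to the family of sets of rank less than $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemma~\ref{lem:cover}, every matroid of rank less than $k$ is in $\B_k$. Let $M$ have rank $k$. By the same lemma, the stated conditions say that $M\notin\B_k$ and that $M\backslash e\in\B_k$ for every $e$. The contraction $M/e$ either equals $M\backslash e$ or has rank $k-1$, so contractions impose no further condition.
\end{proof}

\subsection{Representable examples}

Theorem~\ref{thm:char} determines the largest size of a representable obstruction of rank $k$. The extremal example is the principal lattice of cubic interpolation~\cite{CY}.

\begin{proposition}\label{prop:rational}
A representable matroid of rank $k$ in $\obs(\B_k)$ has at most $\binom{k+2}{3}$ elements. This bound is attained over $\mathbb{Q}$.
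\end{proposition}

\begin{proof}
Let $M$ be such a matroid and cover $E(M)-e$ by three sets of rank less than $k$. None of them spans $e$, as $E(M)$ is not $k$-covered. The bound follows from Lemma~\ref{lem:forms}.

Now let $E$ consist of the $\binom{k+2}{3}$ vectors of $\mathbb{Q}^k$ with non-negative integer entries that sum to $3$. For $a\in E$, set
\[
p_a(x)=\prod_{i=1}^{k}\ \prod_{j=0}^{a_i-1}\bigl(3x_i-j(x_1+\dots+x_k)\bigr).
\]
This is a product of three linear forms and $p_a(a)\neq0$. Every $b\in E-a$ has some $b_i<a_i$, so $p_a(b)=0$. Thus $E-a$ is $k$-covered. Moreover, the $p_a$ are linearly independent, so they form a basis of the space of cubic forms. Hence no non-zero cubic form vanishes on $E$, and $E$ is not $k$-covered. In particular $E$ has rank $k$, and Theorem~\ref{thm:char} applies.
\end{proof}

A binary matroid of rank at most $k$ is always $k$-covered, because $\mathbb{F}_2^k$ is a union of three hyperplanes. Raising the rank by one gives binary examples.

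\begin{proposition}\label{prop:binary}
For every $m\geq3$, there is a binary matroid in $\obs(\B_{2m-1})$ with at least $\binom m3$ elements, and a pivot-minor obstruction for rank-width $2m-2$ with at least $\binom m3$ vertices.
\end{proposition}

\begin{proof}
Set $k=2m-1$ and group the coordinates of $\mathbb{F}_2^{2m}$ into $m$ pairs. Let $M$ be the matroid of the non-zero vectors whose support meets at most three pairs.

Consider two proper subspaces, or three subspaces of codimension at least two. By counting, some vector $u\in\mathbb{F}_2^{2m}$ lies in none of them. For each subspace choose a linear form that vanishes on it but not on $u$. The product of these forms is a non-zero function, given by a multilinear polynomial of degree at most three without constant term. It is non-zero at the indicator vector of a minimal monomial. Hence the subspaces do not cover $E(M)$.

It follows that in each bipartition of $E(M)$ one part has rank $2m$, so the other part $X$ satisfies $r(X)=\lambda_M(X)$. If $M\in\B_k$, then Lemma~\ref{lem:sink} covers $E(M)$ by three sets of rank at most $2m-2$, which we have excluded. So we may choose a minimal restriction $N$ of $M$ with $N\notin\B_k$. Every single-element contraction of $N$ is binary of rank at most $k$, and so lies in $\B_k$. Thus $N\in\obs(\B_k)$.

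For any three pairs, $N$ has a vector whose support meets all three, since otherwise $E(N)$ is $k$-covered. Hence $|E(N)|\geq\binom m3$. Finally, a fundamental graph of $N$ has cut-rank function $\lambda_N$, and its pivot-minors are fundamental graphs of minors of $N$~\cite{Oum05}. It is therefore the required graph.
\end{proof}

\section{Enumeration of obstructions of minimum rank}\label{sec:count}

Without representability the cubic bound of Proposition~\ref{prop:rational} fails. This section proves the following.

\begin{theorem}\label{thm:lower}
Let $k$ be sufficiently large and let $n=\lfloor3^{2(k+1)/9}\rfloor$. Then $\obs(\B_k)$ contains at least $2^{\binom nk/(2n)}/n!$ pairwise non-isomorphic matroids of rank $k$ on $n$ elements.
\end{theorem}

\subsection{From set families to matroids}

Let $k\geq2$ and $a=\lfloor(k+1)/3\rfloor$. Let $(H_i)_{i\in I}$ be a finite family of subsets of a finite set $E$. For $J\subseteq I$ we write $H_J=\bigcap_{i\in J}H_i$, where $H_\emptyset=E$. We call the family \emph{sparse} if
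\[
|H_J|\leq k-|J|\qquad\text{whenever } a<|J|\leq2a .
\]
Nothing is required of larger index sets, so an element may lie in exponentially many of the sets $H_i$. For $X\subseteq E$ define
\[
g_J(X)=k-|J|+|X\setminus H_J|
\qquad\text{and}\qquad
r(X)=\min\Bigl\{|X|,\ \min_{|J|\leq a}g_J(X)\Bigr\}.
\]
This formula is modelled on the description of a matroid by its cyclic flats~\cite{BdM}.

\begin{lemma}\label{lem:matroid}
If the family is sparse, then $r$ is the rank function of a matroid of rank at most $k$ on $E$, and $r(H_i)<k$ for every $i\in I$.
\end{lemma}

\begin{proof}
The function $r$ is integer-valued and non-decreasing, and $0\leq r(X)\leq|X|$. The choices $J=\emptyset$ and $J=\{i\}$ give $r(E)\leq k$ and $r(H_i)\leq k-1$. Moreover,
\begin{equation}\label{eq:extend}
r(X)\leq g_J(X)\qquad\text{whenever }|J|\leq2a,
\end{equation}
since for $|J|>a$ sparsity gives $|X|\leq|H_J|+|X\setminus H_J|\leq g_J(X)$. It remains to prove that $r(X\cap Y)+r(X\cup Y)\leq r(X)+r(Y)$. Up to symmetry there are three cases.

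\smallskip
\noindent\emph{Case 1:} $r(X)=|X|$ and $r(Y)=|Y|$. The left-hand side is at most $|X\cap Y|+|X\cup Y|=|X|+|Y|$.

\smallskip
\noindent\emph{Case 2:} $r(X)=|X|$ and $r(Y)=g_K(Y)$, where $|K|\leq a$. The left-hand side is at most $|X\cap Y|+g_K(X\cup Y)\leq|X\cap Y|+|X\setminus Y|+g_K(Y)=r(X)+r(Y)$.

\smallskip
\noindent\emph{Case 3:} $r(X)=g_J(X)$ and $r(Y)=g_K(Y)$, where $|J|,|K|\leq a$. We have
\[
|(X\cap Y)\setminus H_{J\cup K}|+|(X\cup Y)\setminus H_{J\cap K}|\leq|X\setminus H_J|+|Y\setminus H_K|.
\]
Indeed, an element outside $H_{J\cap K}$ lies in neither $H_J$ nor $H_K$, so it contributes equally to both sides. An element of $H_{J\cap K}$ can contribute only to the first term on the left, and then it also contributes on the right. As $|J\cup K|+|J\cap K|=|J|+|K|$, we obtain $g_{J\cup K}(X\cap Y)+g_{J\cap K}(X\cup Y)\leq r(X)+r(Y)$. Now apply~\eqref{eq:extend}.
\end{proof}

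To obtain many matroids from one family we add circuit-hyperplanes, as in Knuth's lower bound on the number of matroids~\cite{Knuth}. Call a $k$-element set $B\subseteq E$ \emph{generic} if $|B\setminus H_J|>|J|$ whenever $1\leq|J|\leq a$.

\begin{lemma}\label{lem:tighten}
Suppose that the family is sparse. Let $\mathcal{C}$ be a collection of generic sets, any two of which share at most $k-2$ elements. Define $r_{\mathcal{C}}(X)=k-1$ for $X\in\mathcal{C}$, and $r_{\mathcal{C}}(X)=r(X)$ otherwise. Then $r_{\mathcal{C}}\leq r$, and $r_{\mathcal{C}}$ is the rank function of a matroid $M_{\mathcal{C}}$. Distinct collections give distinct matroids on $E$.
\end{lemma}

\begin{proof}
If $B$ is generic, $b\in B$, and $y\in E\setminus B$, then the definition of $r$ gives $r(B)=r(B-b+y)=k$. So $r_{\mathcal{C}}\leq r$, with strict inequality exactly on $\mathcal{C}$. The function $r_{\mathcal{C}}$ is non-decreasing, since the proper subsets of a generic set have fewer than $k$ elements.

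Submodularity needs checking only for incomparable sets $X,Y$ with $X\in\mathcal{C}$. Since $r_{\mathcal{C}}(X\cap Y)+r_{\mathcal{C}}(X\cup Y)\leq|X\cap Y|+k$, it suffices to show that $r_{\mathcal{C}}(Y)\geq|X\cap Y|+1$. If $Y\in\mathcal{C}$, this is our assumption on $\mathcal{C}$. Otherwise choose $b\in X\setminus Y$ and $y\in Y\setminus X$. Then $(X\cap Y)+y$ is a subset of $X-b+y$, which is independent with respect to $r$. Hence $r(Y)\geq|X\cap Y|+1$.
\end{proof}

\subsection{A random family}

Let $n=\lfloor3^{2(k+1)/9}\rfloor$, $E=\mathbb{Z}/n\mathbb{Z}$, and $I=E\times[3]$. For every ordered pair $(e,x)$ of distinct elements of $E$, choose a color $c(e,x)\in[3]$ uniformly and independently. Set
\[
H_{(e,s)}=\{x\in E-e: c(e,x)=s\}.
\]
For each $e$, the three sets $H_{(e,s)}$ partition $E-e$. We call $e$ their \emph{owner}.

\begin{lemma}\label{lem:random}
With probability tending to $1$ as $k\to\infty$, all of the following hold.
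\begin{enumerate}
\item The family $(H_i)_{i\in I}$ is sparse.
\item $|H_i|\leq0.34n$ and $|H_i\cap H_j|\leq0.12n$ for all distinct $i,j\in I$.
\item No three of the sets $H_i$ cover $E$.
\item At least half of the $k$-element subsets of $E$ are generic.
\end{enumerate}
\end{lemma}

\begin{proof}
Two sets with the same owner are disjoint, and sets with distinct owners are chosen independently. So, for fixed $X\subseteq E$ and $J\subseteq I$,
\begin{equation}\label{eq:prob}
\Pr[X\subseteq H_J]\leq3^{-|J||X|}.
\end{equation}

For item 1, let $a<j\leq2a$. Then $(k+1)/3\leq j\leq2(k+1)/3$, so $j(k+1-j)\geq2(k+1)^2/9$ and $3^{j(k+1-j)}\geq n^{k+1}$. By~\eqref{eq:prob}, the probability that sparsity fails is at most
\[
\sum_{j=a+1}^{2a}\binom{3n}{j}\binom{n}{k+1-j}3^{-j(k+1-j)}
\leq\sum_{j=0}^{k+1}\frac{3^j}{j!\,(k+1-j)!}=\frac{4^{k+1}}{(k+1)!}=o(1).
\]

For item 2, the variable $|H_i|$ is binomial with parameters $n-1$ and $1/3$. The variable $|H_i\cap H_j|$ is either zero or binomial with parameters $n-2$ and $1/9$. By the Chernoff bound, the failure probability is at most $O(n^2)\exp(-\Omega(n))=o(1)$.

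For item 3, three sets with a common owner miss that owner. For any other three sets, each element that is not one of their owners is missed with probability at least $2/9$, independently of the other elements. So the failure probability is at most $(3n)^3(7/9)^{n-3}=o(1)$.

For item 4, fix a $k$-element set $B$. If $B$ is not generic, then there are $j\in[a]$ and a set $J$ of size $j$ such that $H_J$ contains $k-j$ elements of $B$. By~\eqref{eq:prob}, this has probability at most
\[
\sum_{j=1}^{a}(3n)^jk^j3^{-j(k-j)}\leq\sum_{j=1}^{a}\bigl(3nk\cdot3^{a-k}\bigr)^j=o(1),
\]
because $n3^{a-k}\leq3^{5(k+1)/9-k}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Asymptotic growth}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $k$ so large that $k<0.1n$ and some family satisfies all four items of Lemma~\ref{lem:random}. Following Graham and Sloane~\cite{GS}, group the generic sets by the sum of their elements in $\mathbb{Z}/n\mathbb{Z}$. Two distinct sets in one group share at most $k-2$ elements, and some group $\mathcal{C}_0$ has at least $\binom nk/(2n)$ members. By Lemma~\ref{lem:tighten}, the collections $\mathcal{C}\subseteq\mathcal{C}_0$ give distinct matroids $M_{\mathcal{C}}$. Each isomorphism class contains at most $n!$ of them. So it suffices to prove that every such $M_{\mathcal{C}}$ is an obstruction of rank $k$.

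\medskip
\noindent\emph{Claim:} $E$ is not $k$-covered in $M_{\mathcal{C}}$.

\noindent\emph{Proof of Claim:} Let $r_{\mathcal{C}}(X)<k$. Then either $|X|\leq k$, or $|X\setminus H_J|<|J|$ for some $J$ with $1\leq|J|\leq a$. If $|J|=1$, then $X$ lies in one of the sets $H_i$. In all other cases $|X|\leq0.12n+k<0.22n$, by item 2. By item 3, three sets covering $E$ cannot each lie in some $H_i$. So three sets of rank less than $k$ that cover $E$ have total size less than $(0.34+0.34+0.22)n<n$, which is impossible. This proves the claim.

\medskip
In particular, $M_{\mathcal{C}}$ has rank $k$. For every $e$, the set $E-e$ is the union of the three sets owned by $e$, and each of them has rank less than $k$. By Theorem~\ref{thm:char}, $M_{\mathcal{C}}\in\obs(\B_k)$.
\end{proof}

\begin{corollary}
For large $k$, the largest member of $\obs(\B_k)$ has between $1.27^k$ and $(6^k-1)/5$ elements. The number of members of rank $k$ is $2^{2^{\Theta(k^2)}}$.
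\end{corollary}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:lower}, since $3^{2/9}>1.27$ and $\binom nk\geq(n/k)^k=3^{(2/9-o(1))k^2}$. The upper bound on the size is the theorem of~\cite{GGRW03}. A matroid is determined by its ground set and its bases, so there are at most $6^k\cdot2^{6^{k^2}}$ matroids of rank $k$ on at most $6^k$ elements.
\end{proof}

\section{Obstructions for representable matroids and for rank-width}\label{sec:linear}

This section is devoted to the polynomial upper bound.

\begin{theorem}\label{thm:upper}
For $k\geq2$, every representable matroid in $\obs(\B_k)$ has at most $6\binom{k+4}{6}+1$ elements. For $k\geq1$, every vertex-minor or pivot-minor obstruction for rank-width $k$ has at most $6\binom{k+5}{6}+1$ vertices.
\end{theorem}

\subsection{Reduction pairs}

We treat matroids and graphs together. Let $f$ be a connectivity function on $V$ and let $e\in V$. A \emph{reduction pair} of $f$ at $e$ is a pair $(f_1,f_2)$ of connectivity functions on $V-e$ such that, for all $X,Y\subseteq V-e$, all $F\subseteq V$ with $e\in F$, and $i\in[2]$,
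\begin{align}
f_i(X)+f(F)&\geq f_i(X\cap F)+f(X\cup F),\label{eq:R1}\\
f_1(X)+f_2(Y)&\geq f(X\cap Y)+f((X\cup Y)+e)-1.\label{eq:R2}
\end{align}
Replacing $Y$ by its complement in $V-e$ turns~\eqref{eq:R2} into
\begin{equation}\label{eq:R3}
f_1(X)+f_2(Y)\geq f(X\setminus Y)+f(Y\setminus X)-1.
\end{equation}

\begin{lemma}\label{lem:pairs}
For an element $e$ of a matroid $M$, the pair $(\lambda_{M\backslash e},\lambda_{M/e})$ is a reduction pair of $\lambda_M$ at $e$. For a vertex $e$ of a graph $G$ with a neighbor $v$, the pair $(\rho_{G-e},\rho_{(G\wedge ev)-e})$ is a reduction pair of $\rho_G$ at $e$.
\end{lemma}

\begin{proof}
For matroids, \eqref{eq:R2} is the Bixby--Coullard inequality (see~\cite{GGRW03,Oxley}). For graphs it is~\cite[Lemma~4.4]{Oum05}.

For~\eqref{eq:R1}, it suffices to show that $\delta(X)=f(X+e)-f_i(X)$ is non-increasing on subsets of $V-e$. Indeed, we then add the inequality $\delta(F-e)\geq\delta((X\cup F)-e)$ to the submodular inequality for $f_i$ at $X$ and $F-e$. By the invariance of $f$ under duality or pivoting, we may assume that $i=1$.

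For matroids, $\delta(X)=r(X+e)-r(X)+r(E-e)-r(E)$, which is non-increasing by submodularity. For graphs, $\delta(X)\in\{0,1\}$. It equals $0$ exactly when row $e$ of the adjacency matrix is a combination of the rows in $X$ on the columns outside $X+e$. This property is preserved when $X$ grows.
\end{proof}

\subsection{Representing minimum cuts by vectors}

For a connectivity function $f$ on $V$ and sets $X\subseteq D\subseteq V$, define
\[
\kappa_D(X)=\min\{f(Z):X\subseteq Z\subseteq D\}.
\]
This function is non-decreasing in $X$. The next lemma is the counterpart for linear connectivity functions of the representability of gammoids~\cite{Mason}. Its proof uses Rado's theorem in the following form (see~\cite[Section~11.2]{Oxley}). If $(S_v)_{v\in L}$ is a finite family of finite non-empty sets of vectors, then the largest rank of a selection of one vector from each $S_v$ equals
\begin{equation}\label{eq:rado}
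\min_{J\subseteq L}\Bigl(\rank\bigcup_{v\in J}S_v+|L\setminus J|\Bigr).
\end{equation}

\begin{lemma}\label{lem:rep}
Let $f$ be a linear connectivity function on $V$ and let $D\subseteq V$. There are vectors $(w_v)_{v\in D}$ over some field such that $\rank\{w_v:v\in X\}=\kappa_D(X)$ for every $X\subseteq D$. In particular, they span a space of dimension $f(D)$.
\end{lemma}

\begin{proof}
Let $A$ be a matrix defining $f$, and adjoin indeterminates $(t_v)_{v\in D}$ to its field. The matrix $C=A[D,D]+\operatorname{diag}(t_v)$ is invertible, since $\prod_vt_v$ has coefficient $1$ in its determinant. Let $w_v$ be row $v$ of $W=C^{-1}A[D,V\setminus D]$.

Fix $X\subseteq D$ and let $P=\bigl[\,C[D,D\setminus X]\mid A[D,V\setminus D]\,\bigr]$. The columns of $C^{-1}P$ are the unit vectors $u_v$ for $v\in D\setminus X$, followed by the columns of $W$. Hence
\[
\rank P=|D\setminus X|+\rank\{w_v:v\in X\}.
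\]

We now compute $\rank P$ in a second way. Let $L=V\setminus X$ and let $a_v$ be the column $A[D,\{v\}]$. Set $S_v=\{a_v,u_v\}$ for $v\in D\setminus X$, and $S_v=\{a_v\}$ for $v\in V\setminus D$. Column $v$ of $P$ is $a_v+t_vu_v$ in the first case and $a_v$ in the second. It lies in the span of $S_v$, so $\rank P$ is at most the minimum $\mu$ in~\eqref{eq:rado}. Conversely, by Rado's theorem, some selection has a non-zero $\mu\times\mu$ minor. By multilinearity, that minor is the coefficient of a monomial in the corresponding minor of $P$. Thus $\rank P=\mu$.

Adding an element of $V\setminus D$ to $J$ does not increase the expression in~\eqref{eq:rado}. So we may restrict to $J=V\setminus Z$ with $X\subseteq Z\subseteq D$. For this $J$ the expression equals
\[
\bigl(|D\setminus Z|+\rank A[Z,V\setminus Z]\bigr)+|Z\setminus X|=|D\setminus X|+f(Z).
\]
Therefore $\mu=|D\setminus X|+\kappa_D(X)$, and the lemma follows.
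\end{proof}

\subsection{Small sets in an obstruction}

In this subsection we fix $k\geq1$ and a linear connectivity function $f$ of width greater than $k$ on a set $V$ with $|V|\geq3$. We assume that, at every $e\in V$, the function $f$ has a reduction pair whose two members have width at most $k$.

Linearity gives $f(\{v\})\leq1\leq k$ for every $v$. The tangle duality theorem of Robertson and Seymour~\cite[(3.5)]{RS} (see also~\cite{GGRW06}) therefore provides a family of sets $X$ with $f(X)\leq k$, which we call \emph{small}, such that:
\begin{itemize}
\item[(T1)] if $f(X)\leq k$, then $X$ or $V\setminus X$ is small;
\item[(T2)] $V$ is not a union of at most three small sets;
\item[(T3)] every singleton is small.
\end{itemize}
We first cover all but one element of $V$ by six small sets. We then bound the size of a small set.

\begin{lemma}\label{lem:six}
For every $e\in V$, the set $V-e$ is covered by six small sets.
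\end{lemma}

\begin{proof}
Let $(f_1,f_2)$ be the reduction pair at $e$. Let $\mathcal{F}$ consist of the subsets of $V-e$ that are covered by two small sets, and write $\overline X=(V-e)\setminus X$. By Lemma~\ref{lem:sink}, we are done unless there are $X,Y\subseteq V-e$ with $f_1(X)\leq k$ and $f_2(Y)\leq k$ such that none of $X,\overline X,Y,\overline Y$ belongs to $\mathcal{F}$.

Suppose that such sets exist. By~\eqref{eq:R2}, some $Q\in\{X\cap Y,\overline X\cap\overline Y\}$ has $f(Q)\leq k$. By~\eqref{eq:R3}, some $Q'\in\{X\setminus Y,Y\setminus X\}$ has $f(Q')\leq k$. Each of $V\setminus Q$ and $V\setminus Q'$ contains $X$ or $\overline X$, so neither is small. By (T1), $Q$ and $Q'$ are small. But $Q\cup Q'$ is one of $X,\overline X,Y,\overline Y$, a contradiction.
\end{proof}

For the next two lemmas, fix a small set $D$, an element $e\in D$, and the reduction pair $(f_1,f_2)$ at $e$. Write $\kappa=\kappa_D$. We call a set $A\subseteq D-e$
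\begin{itemize}
\item \emph{$i$-weak} if $f_i(A)<\kappa(A+e)$, where $i\in[2]$;
\item \emph{free} if $\kappa(A)<\kappa(A+e)$.
\end{itemize}
In terms of Lemma~\ref{lem:rep}, a set is free when its vectors do not span $w_e$. The following lemma contains the exchange argument.

\begin{lemma}\label{lem:weak}
For each $i\in[2]$, the set $D-e$ is a union of three $i$-weak sets, not necessarily distinct.
\end{lemma}

\begin{proof}
Suppose that this fails for $i$.

\medskip
\noindent\emph{Claim:} Let $X_1,\dots,X_p$, where $p\leq3$, be a partition of $V-e$ with $f_i(X_j)\leq k$ for all $j$. Then there is a partition $X'_1,\dots,X'_p$ of $V$ with $f(X'_j)\leq k$ and $X'_j\setminus D=X_j\setminus D$ for all $j$.

\noindent\emph{Proof of Claim:} By our assumption, one of the sets $X_j\cap D$, say $A=X_1\cap D$, is contained in no $i$-weak set. Choose $F$ with $A+e\subseteq F\subseteq D$ and $f(F)=\kappa(A+e)$. Consider any $U$ with $X_1\subseteq U\subseteq V-e$. The set $U\cap F$ contains $A$, so it is not $i$-weak, and
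\[
f_i(U\cap F)\geq\kappa((U\cap F)+e)\geq\kappa(A+e)=f(F).
\]
By~\eqref{eq:R1}, $f(U\cup F)\leq f_i(U)$. Taking $U=X_1$ gives $f(X_1\cup F)\leq k$. Taking $U=(V-e)\setminus X_j$ for $j\neq1$ and passing to complements gives $f(X_j\setminus F)\leq k$. So the sets $X'_1=X_1\cup F$ and $X'_j=X_j\setminus F$, for $j\neq 1$, prove the claim.

\medskip
Let $\mathcal{F}$ consist of the sets $X\subseteq V-e$ such that $X\setminus D$ lies in a small set. By (T3), $\mathcal{F}$ contains all singletons. If $f_i(X)\leq k$, then the claim with $p=2$, together with (T1), shows that $X$ or $(V-e)\setminus X$ belongs to $\mathcal{F}$. Lemma~\ref{lem:sink} now gives a partition of $V-e$ into at most three sets $X_j\in\mathcal{F}$ with $f_i(X_j)\leq k$. Let the sets $X'_j$ be given by the claim.

For each $j$, the set $V$ is covered by $V\setminus X'_j$, by $D$, and by a small set containing $X_j\setminus D$. By (T2), $V\setminus X'_j$ is not small. Hence every $X'_j$ is small. As these sets cover $V$, this contradicts (T2).
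\end{proof}

\begin{lemma}\label{lem:free}
Let $A$ be $1$-weak and let $B$ be $2$-weak. Then $A\cap B$ is free, and at least one of $A\setminus B$ and $B\setminus A$ is free.
\end{lemma}

\begin{proof}
We begin by shrinking a weak set around a given subset.

\medskip
\noindent\emph{Claim:} If $X$ is $i$-weak and $S\subseteq X$, then there is a set $Z$ with $S\subseteq Z\subseteq X$ and $f_i(Z)\leq\kappa(S+e)-1$.

\noindent\emph{Proof of Claim:} Choose $F$ with $S+e\subseteq F\subseteq D$ and $f(F)=\kappa(S+e)$. We have $f(X\cup F)\geq\kappa(X+e)>f_i(X)$. By~\eqref{eq:R1}, $f_i(X\cap F)<f(F)$. So $Z=X\cap F$ proves the claim.

\medskip
Let $S=A\cap B$. Apply the claim to $S\subseteq A$ and to $S\subseteq B$, obtaining $Z_1$ and $Z_2$. By~\eqref{eq:R2},
\[
2\kappa(S+e)-2\geq f(Z_1\cap Z_2)+f((Z_1\cup Z_2)+e)-1\geq\kappa(S)+\kappa(S+e)-1.
\]
Hence $S$ is free.

Now let $S_1=A\setminus B$ and $S_2=B\setminus A$. Apply the claim to $S_1\subseteq A$ and to $S_2\subseteq B$, obtaining new sets $Z_1\subseteq A$ and $Z_2\subseteq B$. Then $S_1\subseteq Z_1\setminus Z_2$ and $S_2\subseteq Z_2\setminus Z_1$. By~\eqref{eq:R3},
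\[
\kappa(S_1+e)+\kappa(S_2+e)-2\geq f(Z_1\setminus Z_2)+f(Z_2\setminus Z_1)-1\geq\kappa(S_1)+\kappa(S_2)-1.
\]
Hence $S_1$ or $S_2$ is free.
\end{proof}

\begin{lemma}\label{lem:size}
Every small set has at most $\binom{k+5}{6}$ elements, and $|V|\leq6\binom{k+5}{6}+1$.
\end{lemma}

\begin{proof}
Let $D$ be small and let $e\in D$. By Lemma~\ref{lem:weak}, we can write
\[
D-e=A_1\cup A_2\cup A_3=B_1\cup B_2\cup B_3,
\]
where the $A_j$ are $1$-weak and the $B_\ell$ are $2$-weak. By Lemma~\ref{lem:free}, all sets $A_j\cap B_\ell$ are free. We distinguish two cases.

\smallskip
\noindent\emph{Case 1:} for every $j$ there is an $\ell$ such that $A_j\setminus B_\ell$ is free. Then every $A_j$ is a union of two free sets.

\smallskip
\noindent\emph{Case 2:} for some $j$, none of the sets $A_j\setminus B_\ell$ is free. By Lemma~\ref{lem:free}, all three sets $B_\ell\setminus A_j$ are free. Then every $B_\ell$ is a union of two free sets.

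\smallskip
In both cases $D-e$ is a union of six free sets. This holds for every $e\in D$, and the vectors of Lemma~\ref{lem:rep} span a space of dimension $f(D)\leq k$. Lemma~\ref{lem:forms}, with $t=6$, gives $|D|\leq\binom{k+5}{6}$. The bound on $|V|$ follows from Lemma~\ref{lem:six}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that the obstruction has at least three elements or vertices.

Let $M\in\obs(\B_k)$ be representable. Then $\lambda_M$ is linear and has width greater than $k-1$, while $\lambda_{M\backslash e}$ and $\lambda_{M/e}$ have width at most $k-1$ for every $e$. By Lemma~\ref{lem:pairs}, we may apply Lemma~\ref{lem:size} with $k-1$ in place of $k$.

Let $G$ be a pivot-minor obstruction for rank-width $k$; this includes the vertex-minor obstructions. Deleting an isolated vertex does not change the rank-width, so every vertex $e$ has a neighbor $v$. Both $G-e$ and $(G\wedge ev)-e$ have rank-width at most $k$. By Lemma~\ref{lem:pairs}, we may apply Lemma~\ref{lem:size} to $\rho_G$.
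\end{proof}

\end{document}
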